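\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vol}{\mu_g}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
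\newcommand{\eps}{\varepsilon}

\title[On the Geodesic Distance on Probability Densities]{On the Geodesic Distance for Sobolev Metrics on Smooth Probability Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Otto metric and the Fisher--Rao metric on probability densities have well understood geodesic distances, but they are not geodesically complete.
Bauer, Joshi, and Modin obtained complete metrics, of Sobolev order $k>d/2$ over a closed $d$-manifold, by projecting right-invariant metrics from the diffeomorphism group.
For the geodesic distance of these metrics the standard estimates leave an exponential gap: the lower bound is logarithmic in the Sobolev size of the density, and the upper bound is polynomial.
Here we close this gap.
For $d\geq 2$ and every $\eps>0$, the distance from the uniform density to any smooth density lies, up to constant factors, between the logarithms of its $H^k$-size and its $H^{k+\eps}$-size.
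In particular, every pattern with details at scale $1/N$ is produced exactly, in time $O(\log N)$, by a velocity field that is bounded in any prescribed $C^r$-norm.
The result is sharp in the sense that it fails for $\eps=0$ and for $d=1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A main purpose of a Riemannian structure on the space of probability densities is to say how far apart two densities are.
For the two classical structures the answer is known.
The Otto metric of optimal transport gives the $L^2$-Wasserstein distance \cite{Ot}.
The Fisher--Rao metric of information geometry gives the spherical distance between the square roots of the densities \cite{Fr}.

Neither of these metrics is geodesically complete.
For this reason Bauer, Joshi, and Modin \cite{BJM} studied a third family, which descends from right-invariant Sobolev metrics on the diffeomorphism group of a closed $d$-manifold.
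They proved that the metric of order $k$ is geodesically complete when $k>d/2$.
Its geodesic distance is the cost of exact density matching in the large deformation framework of image analysis \cite{Beg}.
The same construction appears in sampling, under the name of Stein geometry \cite{DNS}.
In contrast to the classical cases, it has not been clear what this distance measures.

Earlier work on Sobolev distances on diffeomorphism groups concerns mainly their local and qualitative properties.
For low orders the distance vanishes \cite{JM}.
For high orders it is complete on the Sobolev completion of the group and locally equivalent to the Sobolev norm \cite{BV}; see also \cite{BHM}.
Bauer and Maor \cite{BM} studied when the diameter is finite.
For a density far from the uniform one, two standard estimates are available.
Gr\"onwall's inequality bounds the distance from below by the \emph{logarithm} of a Sobolev norm of the density.
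The construction of Moser \cite{Mo} bounds it from above by a \emph{power} of such a norm.

The theory of mixing shows that some fine structures can be created in logarithmic time, with Lipschitz velocity fields \cite{ACM,YZ} and even with uniformly smooth ones \cite{BCG}.
In the smooth case, however, the resulting pattern is dictated by the flow.
Prescribed patterns are treated by Yao and Zlato\v{s} \cite{YZ}, approximately and with a bound on one derivative of the velocity.
The higher-order problem is different in nature, since a velocity field that is bounded in $C^r$ can move neighboring cells of size $1/N$ independently only at speed $N^{-r}$.
Shortcuts also occur in the study of distortion in diffeomorphism groups \cite{CF,Av,Mi}, where they are found for the iterates of special maps.

In this paper we prove that, in dimension at least two, the logarithmic lower bound is attained by \emph{every} density, up to a constant factor and an arbitrarily small loss of derivatives.
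Thus, Moser's theorem holds at an exponentially smaller cost than its usual proof gives, and the order of the metric is almost invisible at large distances.

\subsection{Summary of main result}\label{sub:summary}

Let $(M,g)$ be a closed, connected, oriented Riemannian $d$-manifold whose volume form $\vol$ has total mass one.
We write $P^\infty(M)$ for the set of smooth functions $\rho>0$ with $\int_M\rho\,\vol=1$.
Let $k>d/2$ be an integer, and let $A$ be a positive, elliptic, self-adjoint differential operator of order $2k+2$ on vector fields, for example $A=(1-\Delta)^{k+1}$.
Put $\norm{u}_A^2=\int_M g(Au,u)\,\vol$.
The geodesic distance of the metric of order $k$ in \cite{BJM} is
\begin{equation}\label{eq:dist}
	\dist_k(\rho_0,\rho_1)=\inf\Big\{\int_0^1\norm{u}_A\,dt \;\Big|\; \partial_t\rho+\divv(\rho u)=0,\ \rho(0)=\rho_0,\ \rho(1)=\rho_1\Big\},
\end{equation}
where $u$ and $\rho$ are smooth.
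For real $l\geq 0$ we define the \emph{$H^l$-size} of a density by
\begin{equation}\label{eq:size}
	\Ncal_l(\rho)=\frac{1+\norm{\rho-1}_{H^l}}{\min\rho}.
\end{equation}
It is at least one, with equality only for the uniform density.
Our main result is the following.

\begin{theorem}\label{thm:intro}
Let $d\geq 2$, $k>d/2$, and $\eps>0$.
There are constants $c,C>0$ such that
\begin{equation}\label{eq:main}
	c\,\log\Ncal_k(\rho)\;\leq\;\dist_k(1,\rho)\;\leq\; C\,\log\Ncal_{k+\eps}(\rho)
	\qquad\text{for all }\rho\in P^\infty(M).
\end{equation}
The upper bound is false for $\eps=0$, and it is false for $d=1$ whatever the value of $\eps$.
\end{theorem}

The new part of \eqref{eq:main} is the upper bound.
By the triangle inequality it also bounds the distance between any two densities.
We record three consequences.

\begin{corollary}\label{cor:intro}
Let $d\geq2$ and $k>d/2$.
\begin{enumerate}
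\item Fix $\theta>0$ and let $N\geq 2$.
Suppose that $\rho\in P^\infty(M)$ is a combination of eigenfunctions of $-\Delta$ with eigenvalues at most $N^2$, that $\rho\geq 1/N$, and that $\norm{\rho-1}_{H^k}\geq N^\theta$.
Then $c\log N\leq\dist_k(1,\rho)\leq C\log N$.
\item Fix an integer $k'>k$ and a metric of order $k'$.
If $\dist_k(1,\rho)\leq L$ and $L\geq1$, there is $\rho'\in P^\infty(M)$ with $\dist_{k'}(1,\rho')\leq CL$ and $\norm{\rho-\rho'}_{H^{k-1}}\leq e^{-L}$.
\item Fix $r\geq1$ and a H\"older continuous function $\rho\geq0$ of integral one.
For every $0<\delta\leq 1/2$ there is a smooth velocity field with $\sup_t\norm{u(t)}_{C^r}\leq1$ which, in time at most $C\log(1/\delta)$, transports the uniform density to a density $\rho'$ with $\norm{\rho-\rho'}_{L^\infty}\leq\delta$.
\end{enumerate}
\end{corollary}

Part (3) concerns the problem behind sampling by diffeomorphisms \cite{BJM2}.
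For comparison, the gradient flow of the relative entropy for metrics of this type has only polynomial rates for data of finite regularity, even near the target \cite{CCCF}.
We also obtain a logarithmic bound on the diffeomorphism group itself, in a $C^1$-neighborhood of the identity (Corollary~\ref{cor:diff}).

The core of the proof is Theorem~\ref{thm:triangular}: a diffeomorphism that changes only one coordinate, and whose derivatives are bounded by powers of $\Lambda$, is reached by a path of length $O(\log\Lambda)$.
For a shear this is easy, because its amplitude can be made tiny by a contraction along the shear direction.
We show that a \emph{bounded} number of such operations suffices in general.

Several ingredients are borrowed from other fields.
Conjugation by a contraction is a classical source of distortion \cite{CF}, and it is used for Sobolev metrics in \cite{BM}.
Approximation by compositions of shears goes back to Anders\'en and Lempert \cite{AL} and Turaev \cite{Tu}.
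We lay out a function of two variables along a line, as in Kolmogorov's superposition theorem \cite{Ko}.
Errors are reduced from $\eps$ to $\eps^{3/2}$ by commutators, as in the Solovay--Kitaev algorithm \cite{DN}.
The replacement of a long product by disjoint copies of its factors is a device of Burago, Ivanov, and Polterovich \cite{BIP}.
Finally, we pass to densities by the rearrangement of Knothe \cite{Kn}.

\section{Spaces of diffeomorphisms and densities}\label{sec:spaces}

In this section we recall the metric and prove two elementary estimates for its distance.
Sobolev norms of functions are defined by $\norm{f}_{H^l}=\norm{(1-\Delta)^{l/2}f}_{L^2}$.

\subsection{The descending metric}

The norm $\norm{\cdot}_A$ defines a right-invariant metric on $\Diff(M)$, whose distance we denote by $\dist_A$.
The group acts on $P^\infty(M)$ by $\varphi_*\rho=\Jac(\varphi^{-1})\,\rho\circ\varphi^{-1}$.
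By \cite[\S\,5]{BJM}, the left projection $\varphi\mapsto\varphi_*1$ is a Riemannian submersion onto a metric of order $k$.
In this metric the norm of a tangent vector $\dot\rho$ is the least value of $\norm{u}_A$ among the solutions of $\dot\rho+\divv(\rho u)=0$.
This gives \eqref{eq:dist}, and in particular
\begin{equation}\label{eq:projection}
	\dist_k(\rho,\varphi_*\rho)\leq\dist_A(\id,\varphi).
\end{equation}
From now on we only use \eqref{eq:dist} and the equivalence of $\norm{\cdot}_A$ with the $H^{k+1}$-norm.

\subsection{A lower and an upper bound}

The first estimate is standard, and it contains the lower bound in \eqref{eq:main}.

\begin{lemma}\label{lem:gronwall}
Let $\varphi$ be the time-one flow of a smooth vector field $u$ with $\int_0^1\norm{u}_A\,dt=L$, and let $\rho=\varphi_*1$.
Then
\[
	\norm{\log\rho}_{L^\infty}+\log\big(1+\norm{\rho-1}_{H^k}\big)\leq CL .
\]
Moreover, $\varphi^{\pm1}$ are $e^{CL}$-Lipschitz, and $\norm{f\circ\varphi^{-1}}_{H^{k+1}}\leq Ce^{CL}\norm{f}_{H^{k+1}}$ for smooth $f$.
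\end{lemma}

\begin{proof}
Since $\norm{\nabla u}_{L^\infty}\leq C\norm{u}_A$, the bounds on $\log\rho$ and on the Lipschitz constants follow by integration along trajectories.
For the rest we use the equivalent Sobolev norms defined by covariant derivatives.
Multiplication maps $H^a\times H^b$ to $L^2$ if $a,b\geq0$ and $a+b\geq k$.
The Leibniz rule, with an integration by parts in the top order term, therefore gives
\[
	\abs{\langle u\cdot\nabla f,f\rangle_{H^m}}\leq C\norm{u}_{H^{k+1}}\norm{f}_{H^m}^2,\qquad m\in\{k,k+1\}.
\]
For $m=k+1$, applied to the transport equation, this proves the last claim.
The function $f=\rho(t)-1$ solves $\partial_tf+u\cdot\nabla f=-(1+f)\divv u$ and vanishes initially.
As $H^k$ is an algebra, we get $\frac{d}{dt}\norm{f}_{H^k}\leq C\norm{u}_A(1+\norm{f}_{H^k})$, which proves the remaining claim.
\end{proof}

The second estimate comes from the heat flow.
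It will be used near the uniform density, and to smooth a given density.

\begin{lemma}\label{lem:heat}
Let $0<\eps\leq1$ and $l=k+\eps$.
For all $\rho\in P^\infty(M)$ and $t>0$,
\[
	\dist_k(\rho,e^{t\Delta}\rho)\leq C\,\Ncal_l(\rho)^C\,t^{\eps/2},
	\qquad
	\dist_k(\rho,1)\leq C\,\Ncal_l(\rho)^C\,\norm{\rho-1}_{H^l}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\Ncal_l(\rho)$.
The path $\rho(t)=e^{t\Delta}\rho$ solves the continuity equation with $u=-\nabla\log\rho(t)$, and $\Lambda^{-1}\leq\rho(t)\leq C\Lambda$ by the maximum principle.
Moser's composition estimate \cite[Ch.~13, \S\,3]{Ta} and the spectral theorem give
\[
	\norm{u(t)}_{H^{k+1}}\leq C\Lambda^C\norm{\rho(t)-1}_{H^{k+2}}\leq C\Lambda^C\,t^{-1+\eps/2}e^{-ct}\norm{\rho-1}_{H^l}.
\]
Integration in $t$ proves the first claim.
It also proves the second, since $\rho(t)\to1$ smoothly and hence $\dist_k(\rho(t),1)\to0$.
Indeed, the segment $\sigma(s)=1+s(\rho(t)-1)$ is generated by the vector field $-\sigma(s)^{-1}\nabla\Delta^{-1}(\rho(t)-1)$.
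\end{proof}

\section{Paths of logarithmic length on diffeomorphisms}\label{sec:cheap}

In this section and the next we work on $\RR^d$ with $d\geq2$.
We first set up a language in which powers of a large parameter need not be counted.
Thereafter, we give the basic examples of short paths.

\subsection{Moderate and cheap diffeomorphisms}

Fix an integer $r\geq1$ and a sequence of integers $\Lambda=\Lambda_n\to\infty$.
Functions and maps are smooth, and they are understood to be sequences indexed by $n$.
Every assertion about them is required only for large $n$, and exponents of $\Lambda$ never depend on $n$.

Let $Q_p=[-\Lambda^p,\Lambda^p]^d$, with the same notation in fewer variables.
By $\chi$ we denote a fixed cutoff function, in any number of variables, which equals one on $[-1,1]^d$ and is supported in $[-2,2]^d$.
A \emph{scaling} is a linear map $\diag(\Lambda^{a_1},\dots,\Lambda^{a_d})$ with $a_i\in\RR$.
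Composition is written as a product, and $[F,G]=FGF^{-1}G^{-1}$.

For a diffeomorphism $F$ of $\RR^d$, let $\ell(F)\in[0,\infty]$ be the infimum of $\int_0^1\norm{u(t)}_{C^r}\,dt$ over all smooth vector fields supported in $[-3,3]^d$ whose time-one flow is $F$.
Then $\ell(FG)\leq\ell(F)+\ell(G)$ and $\ell(F^{-1})=\ell(F)$.

\begin{definition}
A function $a$ is \emph{moderate} if for all $p$ and $j$ there is $q$ such that $\norm{a}_{C^j(Q_p)}\leq\Lambda^q$.
A diffeomorphism $F$ of $\RR^d$ is called
\begin{itemize}
\item \emph{moderate} if the components of $F$ and $F^{-1}$ are moderate;
\item \emph{cheap} if there is a scaling $D$ such that $DFD^{-1}$ is supported in $[-2,2]^d$ and $\ell(DFD^{-1})=O(\log\Lambda)$;
\item \emph{locally cheap} if it is moderate and, for every $p$, it agrees on $Q_p$ with a cheap diffeomorphism.
\end{itemize}
\end{definition}

Moderate diffeomorphisms form a group, by the chain rule.
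We shall often use that
\begin{equation}\label{eq:conj}
	GFG^{-1}=\tilde GF\tilde G^{-1}\qquad\text{if } G=\tilde G \text{ on }\supp F.
\end{equation}

\begin{lemma}\label{lem:calculus}
\leavevmode
\begin{enumerate}
\item If $F$ is cheap, then $\ell(DFD^{-1})=O(\log\Lambda)$ for every scaling $D$ such that $DFD^{-1}$ is supported in $[-2,2]^d$.
The cheap diffeomorphisms form a group, and so do the locally cheap ones.
Both groups are invariant under conjugation by scalings.
\item If $w\colon\RR^d\to\RR^d$ is supported in $Q_p$, $p\geq1$, and $\norm{w}_{C^r}\leq\Lambda^{-pr}$, then $\id+w$ is cheap.
\item Let $F$ be a moderate diffeomorphism.
If for all $p$ and $q$ there is a locally cheap $Z$ with $\norm{Z-F}_{C^r(Q_p)}\leq\Lambda^{-q}$, then $F$ is locally cheap.
\item Let $G$ be locally cheap.
If $F$ is cheap, then so is $GFG^{-1}$.
If $F$ is locally cheap and supported in some $Q_p$, then $[F,G]$ is cheap.
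\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E=\diag(\Lambda^{-a_1},\dots,\Lambda^{-a_d})$ with all $a_i\geq0$.
On $[-2,2]^d$ it agrees with the flow, for time $\log\Lambda$, of a fixed vector field that is supported in $[-3,3]^d$ and equals $-\sum_i a_ix_i\partial_i$ on $[-2,2]^d$.
By \eqref{eq:conj}, conjugation by $E$ changes $\ell(H)$ by $O(\log\Lambda)$ if $H$ is supported in $[-2,2]^d$.
For any two scalings $D,D'$ there are such $E,E'$ with $ED=E'D'$.
This proves the first claim, and it lets us use one scaling for two cheap maps.
Hence the cheap maps form a group.
The same follows for locally cheap maps, since a moderate diffeomorphism and its inverse map each $Q_p$ into some $Q_{p'}$.
Invariance under scalings is immediate from the definitions.

(2) The field $\tilde w(\xi)=\Lambda^{-p}w(\Lambda^p\xi)$ is supported in $[-1,1]^d$ and tends to zero in $C^r$.
The path $\id+t\tilde w$ therefore consists of diffeomorphisms and has bounded length.

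(3) Fix $p\geq3$ and put $w=F^{-1}Z-\id$.
From
\[
	w=\int_0^1 dF^{-1}\big(F+t(Z-F)\big)\,(Z-F)\,dt
\]
we get $\norm{w}_{C^r(Q_p)}\leq\Lambda^{q_0-q}$, where $q_0$ does not depend on $q$.
For large $q$ the map $R=\id+\chi(\cdot/\Lambda^{p-1})\,w$ is thus cheap by (2).
It agrees with $F^{-1}Z$ on $Q_{p-1}$, and $R^{-1}(Q_{p-2})\subset Q_{p-1}$.
If $\tilde Z$ is cheap and agrees with $Z$ on $Q_{p-1}$, then $F=\tilde ZR^{-1}$ on $Q_{p-2}$.

(4) Choose a cheap $\tilde G$ that agrees with $G$ on $\supp F$.
The first claim follows from \eqref{eq:conj}.
For the second, choose in addition a cheap $\tilde F$ that agrees with $F$ on $\supp\tilde G$.
Two applications of \eqref{eq:conj} give $[F,G]=[F,\tilde G]=[\tilde F,\tilde G]$.
\end{proof}

\subsection{Shears and overshears}

Write points as $(x,y)\in\RR\times\RR^{d-1}$, where $x$ is any one of the coordinates.
A \emph{shear} and an \emph{overshear} are maps of the form
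\[
	S_a(x,y)=(x+a(y),y),\qquad O_b(x,y)=(b(y)\,x,y),
\]
where $b>0$ and the functions $a$, $b$, and $1/b$ are moderate.
Both are moderate diffeomorphisms.

\begin{lemma}\label{lem:shears}
Scalings, shears, and overshears are locally cheap.
\end{lemma}

\begin{proof}
Fix $p$.
For large $q$, the scaling with exponents $a_i$ agrees on $Q_p$ with the flow for time $\log\Lambda$ of $\chi(\xi/\Lambda^q)\sum_ia_i\xi_i\partial_i$.
After rescaling by $\Lambda^{-q}$ this vector field does not depend on $n$, so its flow is cheap.

For large $q$, the shear $S_a$ agrees on $Q_p$ with the time-one flow of $\chi(x/\Lambda^q,y/\Lambda^p)\,a(y)\,\partial_x$.
The scaling $(x,y)\mapsto(\Lambda^{-q}x,\Lambda^{-p}y)$ transforms this vector field into
\[
	\Lambda^{-q}\chi(x,y)\,a(\Lambda^py)\,\partial_x ,
\]
whose $C^r$-norm is at most one if $q$ is large.
Hence $S_a$ is locally cheap.

For the overshear, choose a power $\lambda>1$ of $\Lambda$ such that $\lambda^{-1}\leq b\leq\lambda$ on $Q_p$.
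Fix a function $\zeta$ supported in $[-2,2]$ with $\zeta(x)=x(1-x)$ on $[0,1]$.
Let $e$ be the flow of $\zeta\partial_x$ for time $\log\lambda$, and put $E(x,y)=(e(x),y)$.
This map is moderate by Gr\"onwall's inequality.
It is locally cheap, because on $Q_{p'}$ it agrees with the flow of $\zeta(x)\chi(y/\Lambda^{p'})\partial_x$, and this vector field does not depend on $n$ after rescaling $y$.
On $[0,1]$ we have
\[
	e(x)=\frac{\lambda x}{1+(\lambda-1)x},\qquad e'(x)=\frac{\lambda}{(1+(\lambda-1)x)^2}.
\]
The function $a=(\sqrt{\lambda/b}-1)/(\lambda-1)$ is moderate, and on $Q_p$ it satisfies $0\leq a\leq1$ and $e'(a)=b$.
For $\delta=\Lambda^{-h}$ consider
\[
	Z(x,y)=\Big(\frac{e(a(y)+\delta x)-e(a(y))}{\delta},\,y\Big).
\]
This is a product of two scalings, two shears, and $E$, so it is locally cheap.
Taylor's formula gives $\norm{Z-O_b}_{C^r(Q_p)}\leq\Lambda^C\delta$ with $C$ independent of $h$.
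We conclude by Lemma~\ref{lem:calculus}(3).
\end{proof}

We next use a second coordinate as workspace, in order to obtain arbitrary diffeomorphisms of a line.
Write points as $(x,y,z)\in\RR\times\RR\times\RR^{d-2}$.
The variable $z$ is a parameter, absent if $d=2$.

\begin{lemma}\label{lem:line}
Every moderate diffeomorphism of the form $G(x,y,z)=(g(x,z),y,z)$ with $\partial_xg>0$ is locally cheap.
\end{lemma}

\begin{proof}
We suppress $z$ and let $\bar g$ be the inverse of $g$.
For $\delta=\Lambda^{-h}$, a scaling and two shears give
\[
	(x,y)\longmapsto(x,\delta y)\longmapsto\big(x,\,g(x)+\delta y\big)\longmapsto\big(x-\bar g(g(x)+\delta y),\,g(x)+\delta y\big).
\]
Now apply the rotation $(X,Y)\mapsto(Y,-X)$, which is a product of three linear shears, and divide the second coordinate by $\delta$.
The result is the locally cheap map
\[
	(x,y)\longmapsto\Big(g(x)+\delta y,\ y\int_0^1\bar g'\big(g(x)+t\delta y\big)\,dt\Big).
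\]
In $C^r(Q_p)$ it differs from $(x,y)\mapsto(g(x),y/g'(x))$ by at most $\Lambda^C\delta$, with $C$ independent of $h$.
The latter map is therefore locally cheap by Lemma~\ref{lem:calculus}(3).
Composing it with the overshear $(X,Y)\mapsto(X,g'(\bar g(X))\,Y)$ yields $G$.
\end{proof}

\section{Triangular diffeomorphisms}\label{sec:triangular}

We call a diffeomorphism \emph{triangular} if it changes only one coordinate $x$ and is increasing in it.
The new value of $x$ may depend on all the variables.
In this section we prove the following result.

\begin{theorem}\label{thm:triangular}
Let $d\geq2$.
Every moderate triangular diffeomorphism of $\RR^d$ that is supported in some $Q_p$ is cheap.
\end{theorem}

We first show that such a map is locally cheap, and then we remove the error outside the cube.
Both steps use a small parameter
\[
	\delta=\Lambda^{-h},
\]
where the large integer $h$ is chosen at the end of the argument.
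Let $\eps$ be a fixed power of $\delta$.
We write $w=\Ocal(\eps)$ if there are exponents $C_j$, \emph{independent of $h$}, such that for every large $h$
\[
	\norm{w}_{C^j(\RR^d)}\leq\Lambda^{C_j}\eps,\qquad j=0,1,2,\dots
\]
For a collection of functions the bounds are meant to be uniform.
From now on $w$ is scalar, and $\id+w$ denotes the map that adds $w$ to the coordinate $x$.
Translation by $\tau$ in this coordinate is denoted by $T_\tau$.

We need three rules, all of which follow from Taylor's formula and the chain rule.
First, if each factor in a bounded product of maps $\id+\Ocal(1)$ is changed by $\Ocal(\eps)$, then the product changes by $\Ocal(\eps)$.
Next, let $v,w=\Ocal(\eps)$, with $\eps$ a positive power of $\delta$.
For large $h$ the maps $V=\id+v$ and $W=\id+w$ are moderate diffeomorphisms, and
\begin{gather}
	VW=\id+v+w+\Ocal(\eps^2),\qquad W^{-1}=\id-w+\Ocal(\eps^2),\label{eq:sum}\\
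	[V,W]=\id+w\,\partial_xv-v\,\partial_xw+\Ocal(\eps^3).\label{eq:bracket}
\end{gather}
For \eqref{eq:bracket}, use $VW=\id+v+w+w\,\partial_xv+\Ocal(\eps^3)$ and $[V,W]-\id=(VW-WV)\circ(WV)^{-1}$.

\subsection{Realization on large cubes}

We use the coordinates $(x,y,z)\in\RR\times\RR\times\RR^{d-2}$, and we regard a triangular map as a family of diffeomorphisms of the $x$-line, indexed by $(y,z)$.

Fix an integer $\nu$ and a function $\beta\in C_c^\infty((-\nu,\nu))$ such that
\begin{equation}\label{eq:reproduce}
	\sum_{j\in\ZZ}\beta(y-j)P(j)=P(y)\qquad\text{for all polynomials $P$ of degree less than $2r$.}
\end{equation}
One can take $\beta(y)=\sum_{a=0}^{2r-1}\theta(y+a)L_a(y+a)$, where the integer translates of $\theta\in C_c^\infty(\RR)$ sum to one and $L_a$ is the Lagrange basis for the nodes $0,\dots,2r-1$.
For $c=1,\dots,3\nu$ put
\[
	J_c=c+3\nu\ZZ,\qquad \beta_c(y)=\sum_{j\in J_c}\beta(y-j).
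\]
The terms of $\beta_c$ have disjoint supports, and $\sum_c\beta_c=1$.

The next lemma lets us act on many strips at once, with a different map on each strip.

\begin{lemma}\label{lem:blocks}
Let $\tau$ be a moderate constant, and let $g_j(x,z)=x+v_j(x,z)$, $j\in\ZZ$, satisfy $\partial_xg_j>0$.
Assume that $v_j$, $1/\partial_xg_j$, and each of their derivatives are bounded by a power of $\Lambda$, uniformly in $(j,x,z)$, and that $\partial_xv_j=0$ for $\abs{x}\geq\Lambda^{p_0}$.
Let $B_c$ be the triangular map that acts by
\[
	g_j\,T_{\tau\beta(y-j)}\,g_j^{-1}\qquad\text{if }\abs{y-j}<\nu\text{ with }j\in J_c,
\]
and by the identity for all other $y$.
Then $B_c$ is locally cheap.
\end{lemma}

\begin{proof}
The map $B_c$ is moderate.
Fix $p$, let $K$ be a large power of $\Lambda$, and place the maps $g_j$ side by side on one line:
\[
	g(x,z)=x+\sum_{j\in J_c}\chi\Big(\frac{x-5jK}{K}\Big)\,v_j(x-5jK,z).
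\]
Where $\abs{x-5jK}\leq K$ for some $j\in J_c$, this is a translate of $g_j$.
Elsewhere $\partial_xg\geq1/2$ if $K$ is large.
Thus $G(x,y,z)=(g(x,z),y,z)$ is a moderate diffeomorphism, and it is locally cheap by Lemma~\ref{lem:line}.

Choose a moderate function $a(y)$ that equals $5jK$ for $\abs{y-j}\leq\nu$, $j\in J_c$.
The map $P=S_a^{-1}GS_a$ preserves $(y,z)$, and it acts by $g_j$ where $\abs{y-j}\leq\nu$ and $\abs{x}\leq K$.
Consider the locally cheap map $PS_{\tau\beta_c}P^{-1}$.
It is the identity on every line with $\beta_c(y)=0$.
On the other lines it agrees with $B_c$ for $\abs{x}\leq\Lambda^p$, provided that $K$ is large.
As $p$ was arbitrary, $B_c$ is locally cheap.
\end{proof}

\begin{proposition}\label{prop:local}
Every moderate triangular diffeomorphism $F$ that is supported in some cube $Q_p$ is locally cheap.
\end{proposition}

\begin{proof}
Take any $p\geq1$ with $\supp F\subset Q_p$, and put $\tau=3\Lambda^p$.
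The commutator $H=[F,T_\tau]$ agrees with $F$ on $Q_p$, so it suffices to show that $H$ is locally cheap.
For $R=\id+w$ and a power $\sigma$ of $\Lambda$, we write $R^\sigma=\id+w(x,\sigma y,z)$.
This is the conjugate of $R$ by a scaling.

\emph{Step 1: a first approximation.}
Let $f_y$ be the diffeomorphism that $F$ induces on the line $(y,z)$; we suppress $z$.
Apply Lemma~\ref{lem:blocks} with $g_j=f_{\delta j}$, and set
\[
	Z_0=B_1\cdots B_{3\nu}\,T_{-\tau}.
\]
This map is locally cheap, and its factors and their inverses are of the form $\id+\Ocal(1)$.
For $\abs{y-j}\leq\nu$ we have $f_{\delta j}^{\pm1}-f_{\delta y}^{\pm1}=\Ocal(\delta)$, as functions of $(x,y,z)$.
Hence $B_c$ differs by $\Ocal(\delta)$ from the map that acts by $f_{\delta y}T_{\tau\beta_c(y)}f_{\delta y}^{-1}$.
Since $\sum_c\beta_c=1$, the product of the latter maps acts by $f_{\delta y}T_\tau f_{\delta y}^{-1}$.
It follows that $Z_0=H^\delta+\Ocal(\delta)$, and so
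\[
	H^\delta=Z_0R_0,\qquad R_0=\id+\Ocal(\delta).
\]
The map $R_0$ is supported where $\abs{x},\abs{\delta y},\abs{z}\leq C\Lambda^p$, because outside this set all factors act as translations, with sum zero.

\emph{Step 2: improving the error.}
Suppose that $R=\id+w$, where $w=\Ocal(\eps)$ vanishes for $\abs{x}\geq\Lambda^{p+1}$ and $\eps$ is a positive power of $\delta$.
Put $\eta=\eps^{1/(4r)}$.
We claim that
\begin{equation}\label{eq:improve}
	R^\eta=ZR',\qquad Z\text{ locally cheap},\qquad R'=\id+\Ocal(\eps^{3/2}).
\end{equation}
Apply Lemma~\ref{lem:blocks}, now with $\eps^{1/2}$ in place of $\tau$ and with
\[
	v_j(x,z)=\eps^{-1/2}\int_{-\infty}^xw(s,\eta j,z)\,ds=\Ocal(\eps^{1/2}).
\]
Let $Z$ be the product over $c$ of the locally cheap maps $B_c\,S_{-\eps^{1/2}\beta_c}$.
On the strip $\abs{y-j}<\nu$, $j\in J_c$, such a factor acts by the commutator $[g_j,T_{\eps^{1/2}\beta(y-j)}]$.
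By \eqref{eq:bracket} and \eqref{eq:sum},
\[
	Z=\id+\sum_{j\in\ZZ}\beta(y-j)\,w(x,\eta j,z)+\Ocal(\eps^{3/2}).
\]
On any $y$-interval of length $2\nu+2$, the function $w(x,\eta y,z)$ differs from its Taylor polynomial in $y$ of degree $2r-1$ by $\Ocal(\eps\eta^{2r})=\Ocal(\eps^{3/2})$.
In view of \eqref{eq:reproduce} we get $Z=R^\eta+\Ocal(\eps^{3/2})$, which proves \eqref{eq:improve}.

To the left and to the right of the support of $w$, each $g_j$ is a translation of the line.
The commutators are trivial there, up to a margin that tends to zero.
They are also trivial on the lines where $v_j$ vanishes.
Thus, if $R^\eta$ is supported in a box, then $R'$ is supported in the same box enlarged by $1$ in $x$ and by $\nu$ in $y$.

\emph{Step 3: iteration.}
Put $\eps_i=\delta^{(3/2)^i}$, $\sigma_0=\delta$, and $\sigma_{i+1}=\sigma_i\eps_i^{1/(4r)}$.
By Steps 1 and 2, the map $H^{\sigma_i}$ is the product of a locally cheap map and a map $\id+\Ocal(\eps_i)$.
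Summing a geometric series gives $\sigma_i\geq\delta\,\eps_i^{1/(2r)}$.
Fix $i$ with $(3/2)^i\geq2r+2$ and undo the scaling.
We obtain $H=Y(\id+w)$, where $Y$ is locally cheap, $w$ is supported in $Q_{p+1}$, and
\[
	\norm{w}_{C^r}\leq\Lambda^C\eps_i\,\sigma_i^{-r}\leq\Lambda^C\delta^{-r}\eps_i^{1/2}\leq\Lambda^{C-h}.
\]
The number $i$ depends only on $r$, so $C$ is independent of $h$.
For large $h$ the moderate map $\id+w$ is cheap by Lemma~\ref{lem:calculus}(2).
Hence $H$ is locally cheap.
\end{proof}

\subsection{Exact realization}

By Proposition~\ref{prop:local} and Lemma~\ref{lem:calculus}(4), the commutator of two maps as in Theorem~\ref{thm:triangular} is cheap.
It remains to express a given map by a bounded number of commutators.
We return to the coordinates $(x,y)\in\RR\times\RR^{d-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:triangular}]
Let $K_a=[-a,a]\times[-1,1]^{d-1}$.
After conjugation by a scaling, we may assume that $F=\id+w_F$ is supported in $K_{1/4}$.
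The maps $F_t=\id+tw_F$, $0\leq t\leq1$, are triangular diffeomorphisms.
Their $x$-derivative is at least $\min(1,1+\partial_xw_F)$, so $F_t^{\pm1}=\id+\Ocal(1)$ uniformly in $t$.
Put $m=1/\delta$ and
\[
	P=\prod_{i=1}^mT_i\,F_{i/m}\,T_{-i},\qquad
	G=\prod_{i=1}^mT_i\,F_{i/m}F_{(i-1)/m}^{-1}\,T_{-i}.
\]
In both products the factors have disjoint supports.
Thus $P$ and $G$ are moderate triangular maps supported in $Q_{h+1}$, and $G=\id+\Ocal(\delta)$.
Comparing the two sides on each box $T_iK_{1/4}$, we find
\[
	[P,T_1]=G\;T_{m+1}F^{-1}T_{-m-1}.
\]
The left side is cheap by Proposition~\ref{prop:local} and Lemma~\ref{lem:calculus}(4).
Conjugation by $T_{m+1}$ preserves cheapness by the same lemma.
It therefore suffices to show that $G$ is cheap.

Suppose that $R=\id+w$, where $w=\Ocal(\eps)$ is supported in $\bigcup_{i=1}^mT_iK_a$ with $1/4\leq a<1/3$.
Fix $b\in C_c^\infty((-1/4,1/4))$ with integral one.
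Fix also a function $\theta$, supported in $(-1/2,1/2)\times[-2,2]^{d-1}$, that equals one near $K_{1/3}$.
On each slab $\abs{x-i}<1/2$, with the origin moved to $x=i$, define
\begin{align*}
	v_2&=-\tfrac12\,\eps^{-1/2}\,b(x)\int_{-1/2}^{1/2}w(s,y)\,ds, & w_2&=\eps^{1/2}x\,\theta,\\
	v_1&=\int_{-1/2}^x\big(\eps^{-1/2}w-s\,\partial_xv_2+v_2\big)(s,y)\,ds, & w_1&=\eps^{1/2}\theta .
\end{align*}
The last integrand has integral zero over $[-1/2,1/2]$, by an integration by parts.
Hence $v_1$ and $v_2$ are supported in $K_a$.
All four functions are $\Ocal(\eps^{1/2})$, and
\[
	\sum_{j=1}^2\big(w_j\,\partial_xv_j-v_j\,\partial_xw_j\big)=\eps^{1/2}\big(\partial_xv_1+x\,\partial_xv_2-v_2\big)=w .
\]
Let $V_j$ and $W_j$ be the maps given by $\id+v_j$ and $\id+w_j$ on each of the $m$ slabs, and by the identity elsewhere.
They are moderate, triangular, and supported in $Q_{h+1}$, so their commutators are cheap.
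By \eqref{eq:sum} and \eqref{eq:bracket},
\[
	R=[V_1,W_1]\,[V_2,W_2]\,R',\qquad R'=\id+\Ocal(\eps^{3/2}).
\]
The commutator $[V_j,W_j]$ is supported in $\supp V_j\cup W_j(\supp V_j)$.
So $R'$ satisfies the same support condition as $R$, with an arbitrarily small increase of $a$.

Start from $R=G$ and repeat this $s$ times, where $(3/2)^s\geq r+1$.
Then $G$ is the product of a cheap map and a map $\id+w$ with $\supp w\subset Q_{h+1}$ and $\norm{w}_{C^r}\leq\Lambda^{C-h(r+1)}$.
Here $C$ is independent of $h$.
For $h\geq C+r$ the bound is at most $\Lambda^{-(h+1)r}$, and Lemma~\ref{lem:calculus}(2) concludes the proof.
\end{proof}

We now transfer the result to $M$, taking $r=k+1$.
By a \emph{cube} in $M$ we mean the preimage of $(-1,1)^d$ under a fixed oriented chart with image $\RR^d$.
A vector field supported in $[-3,3]^d$ extends by zero to $M$, and then $\norm{u}_A\leq C\norm{u}_{C^r}$.
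By Lemma~\ref{lem:calculus}(1),
\begin{equation}\label{eq:transfer}
	\dist_A(\id,F)=O(\log\Lambda)\qquad\text{if $F$ is supported in a cube and is cheap in its chart.}
\end{equation}
This has the following consequence for the right-invariant metric.
Norms of maps are defined through a fixed embedding of $M$ in Euclidean space.

\begin{corollary}\label{cor:diff}
Let $d\geq2$.
There is a $C^1$-neighborhood $\mathcal U$ of the identity in $\Diff(M)$ such that
\[
	\dist_A(\id,\varphi)\leq C\log\big(2+\norm{\varphi}_{C^{k+2}}\big)\qquad\text{for all }\varphi\in\mathcal U .
\]
\end{corollary}

\begin{proof}
Let $(\chi_a)$ be a finite partition of unity subordinate to cubes.
Write $\varphi=\exp\circ X$ with a $C^1$-small vector field $X$, and put $\varphi_a=\exp\circ((\chi_1+\dots+\chi_a)X)$.
Then $\varphi$ is the product of the maps $\psi=\varphi_{a-1}^{-1}\varphi_a$.
Each of them is supported in a cube and is $C^1$-close to the identity.
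In the chart, put $\psi^{(i)}=(\psi_1,\dots,\psi_i,x_{i+1},\dots,x_d)$.
Then $\psi$ is the product of the $d$ triangular maps $\psi^{(i)}(\psi^{(i-1)})^{-1}$.
We choose $\mathcal U$ so small that all these maps are diffeomorphisms, $C^1$-close to the identity.

If the claim fails, there are $\varphi_n\in\mathcal U$ and integers $\Lambda_n\geq2+\norm{\varphi_n}_{C^{r+1}}$ such that $\dist_A(\id,\varphi_n)/\log\Lambda_n\to\infty$.
This remains true if $\Lambda_n$ is increased to $\max(\Lambda_n,\lceil\dist_A(\id,\varphi_n)\rceil)$, so we may assume that $\Lambda_n\to\infty$.
For each triangular factor $F$, the maps $F^{\pm1}-\id$ are bounded in $C^{r+1}$ by a power of $\Lambda$.
Mollifying $F-\id$ at scale $\Lambda^{-h}$ gives a moderate triangular map $F'$ with $\norm{F^{-1}F'-\id}_{C^r}\leq\Lambda^{C-h}$.
For large $h$, Theorem~\ref{thm:triangular} and Lemma~\ref{lem:calculus}(2) show that $F$ is cheap.
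Now \eqref{eq:transfer} gives a contradiction.
\end{proof}

\section{Triangular diffeomorphisms and the left projection}\label{sec:main}

In this section we return to densities.
We show that a bounded number of triangular maps suffices to reach any density, however far it is from the uniform one.
Together with Theorem~\ref{thm:triangular} this proves the main result.

A sequence $\rho$ in $P^\infty(M)$ is called \emph{moderate} if each $C^j$-norm of $\rho$ and of $1/\rho$ is bounded by a power of $\Lambda$.

\begin{lemma}\label{lem:knothe}
Let $d\geq2$.
There is a finite cover of $M$ by cubes $U_1,\dots,U_s$ with the following property.
For every moderate $\rho$ we have $\rho=\varphi_*1$, where $\varphi$ is a product of $4ds$ diffeomorphisms, each of which is supported in one of the cubes and is moderate and triangular in its chart.
\end{lemma}

\begin{proof}
Fix a point of $M$.
Since $\Diff(M)$ acts transitively on pairs of distinct points, every point lies in a cube that also contains the fixed one.
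By compactness we can thus cover $M$ by cubes $U_1,\dots,U_s$ with non-empty intersection.
Fix a subordinate partition of unity $(\chi_a)$, and a smooth $d$-form $\omega\geq0$ of mass one that is supported in the intersection.

We first describe an elementary move.
Let $p_0,p_1$ be the coefficients, in the chart of a cube, of two moderate densities that agree outside a compact subset of the cube.
Assume that $p_0-p_1$ has integral zero along every line in the direction of one coordinate $x$.
Define $f$ by
\[
	\int_{-1}^{f(x,y)}p_1(t,y)\,dt=\int_{-1}^xp_0(t,y)\,dt .
\]
Near the boundary of the cube we have $f(x,y)=x$.
So $(x,y)\mapsto(f(x,y),y)$ extends by the identity to a triangular diffeomorphism, which pushes $p_0$ forward to $p_1$.
Implicit differentiation shows that it is moderate.

It remains to connect $\rho$ to the uniform density by such moves, without losing positivity.
Put $\theta=\frac12\min\rho$ and write
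\[
	\rho\,\vol=\theta\,\vol+\sum_{a=1}^s\nu_a,\qquad \nu_a=\chi_a(\rho-\theta)\,\vol\geq0 .
\]
Fix $b\in C_c^\infty((-1,1))$ with $b\geq0$ and integral one.
For a form $\nu$ supported in $U_a$, identified with its coefficient, let $\Pi_i\nu=b(x_i)\int\nu\,dx_i$.
The operator $\Pi_i$ preserves non-negativity and the integrals along the $i$-th coordinate lines.
Moreover, $\Pi_d\cdots\Pi_1\nu$ depends only on the mass of $\nu$.
We can therefore pass from $\nu_a$ to $(\int_M\nu_a)\,\omega$ in $2d$ steps: apply $\Pi_1,\dots,\Pi_d$ to $\nu_a$, and then run backwards through the same chain for $(\int_M\nu_a)\,\omega$.

Do this for each $a$ in turn, keeping the other summands fixed.
The total density stays above $\theta$, so it is moderate throughout and each step is an elementary move.
After $2ds$ moves we arrive at $\theta\,\vol+(1-\theta)\,\omega$.
Starting from the uniform density, with the same $\theta$, we arrive at the same form.
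Reversing the first chain of moves completes the proof.
\end{proof}

We can now prove the estimate \eqref{eq:main} of Theorem~\ref{thm:intro}.

\begin{theorem}[Main Result]\label{thm:main}
Let $d\geq2$, $k>d/2$, and $l>k$.
There are $c,C>0$, depending only on $(M,g)$, $A$, and $l$, such that
\[
	c\,\log\Ncal_k(\rho)\leq\dist_k(1,\rho)\leq C\,\log\Ncal_l(\rho)\qquad\text{for all }\rho\in P^\infty(M).
\]
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:gronwall}.
For the upper bound we may assume that $l=k+\eps$ with $\eps\leq1$, since $\Ncal_l$ increases with $l$.
On any set where $\Ncal_l$ is bounded, Lemma~\ref{lem:heat} gives
\[
	\dist_k(1,\rho)\leq C\norm{\rho-1}_{H^l}\leq C'\log\big(1+\norm{\rho-1}_{H^l}\big)\leq C'\log\Ncal_l(\rho).
\]
If the upper bound fails, there is thus a sequence $\rho_n$ such that $\Lambda_n=\lceil\Ncal_l(\rho_n)\rceil\to\infty$ and $\dist_k(1,\rho_n)/\log\Lambda_n\to\infty$.

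Let $\rho'=e^{t\Delta}\rho$ with $t=\Lambda^{-h}$.
For a fixed large $h$, Lemma~\ref{lem:heat} gives $\dist_k(\rho,\rho')\leq1$.
We have $\rho'\geq1/\Lambda$ and $\norm{\rho'}_{H^j}\leq C_jt^{-j/2}\Lambda$ for every $j$, so $\rho'$ is moderate.
By Lemma~\ref{lem:knothe}, it is obtained from the uniform density by $4ds$ moderate triangular diffeomorphisms supported in cubes.
These are cheap by Theorem~\ref{thm:triangular}.
From \eqref{eq:transfer} and \eqref{eq:projection} we get $\dist_k(1,\rho')=O(\log\Lambda)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
(1) Probability densities are bounded in $H^{-d}$, so $\norm{\rho}_{H^{k+1}}\leq CN^{k+1+d}$.
Hence $N^\theta\leq\Ncal_k(\rho)\leq\Ncal_{k+1}(\rho)\leq N^C$, and Theorem~\ref{thm:main} applies.

(2) The lower bound gives $\Ncal_k(\rho)\leq e^{CL}$.
Take $\rho'=e^{t\Delta}\rho$ with $t=e^{-C'L}$ and $C'$ large.
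Then $\norm{\rho-\rho'}_{H^{k-1}}\leq t^{1/2}\norm{\rho-1}_{H^k}\leq e^{-L}$ and $\Ncal_{k'+1}(\rho')\leq e^{C''L}$.
Now use the upper bound for the order $k'$.

(3) Let $\alpha\in(0,1)$ be a H\"older exponent of $\rho$, and take $\rho'=(1-t)e^{t\Delta}\rho+t$.
Then $\norm{\rho-\rho'}_{L^\infty}\leq Ct^{\alpha/2}\leq\delta$ if $t$ is a suitable fixed power of $\delta$.
Choose the order $k$ so large that $H^{k+1}\subset C^r$.
Since $\Ncal_{k+1}(\rho')\leq\delta^{-C}$, there is a path from $1$ to $\rho'$ with $\int_0^1\norm{u}_{C^r}\,dt\leq C\log(1/\delta)$.
It remains to reparametrize time.
\end{proof}

\begin{remark}
Short paths have to break symmetry.
On the flat torus $\RR^d/\ZZ^d$, $d\geq2$, the density $1+\frac12\sin(2\pi Nx_1)$ is at distance comparable to $\log N$ from the uniform one.
A velocity field with period $1/N$ in every variable satisfies $\norm{\divv u}_{L^\infty}\leq CN^{-k}\norm{u}_{H^{k+1}}$.
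Every path between the two densities that is generated by such fields therefore has $\int_0^1\norm{u}_A\,dt\geq cN^k$.
\end{remark}

\subsection{Failure on the circle and at the endpoint}

We finish the proof of Theorem~\ref{thm:intro} by showing that its two restrictions are necessary.
On the circle the obstruction is the total variation of the logarithmic derivative, a familiar quantity in one-dimensional dynamics \cite{Na}.

\begin{proposition}\label{prop:circle}
Let $M=\RR/\ZZ$ and $k\geq1$.
Then $\dist_k(1,\rho)\geq c\int_0^1\abs{\partial_x\log\rho}\,dx$.
In particular, the density $1+\frac12\sin(2\pi Nx)$ is at distance at least $cN$ from the uniform one, although $\log\Ncal_l=O(\log N)$ for every $l$.
\end{proposition}

\begin{proof}
The function $q=\partial_x\log\rho$ solves $\partial_tq+\partial_x(qu)=-\partial_x^2u$.
Hence $\norm{q}_{L^1}$ grows at a rate of at most $\norm{\partial_x^2u}_{L^1}\leq C\norm{u}_A$.
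\end{proof}

At the endpoint $\eps=0$ the obstruction comes from metric entropy.
We use the theorem of Birman and Solomyak \cite{BS}: for $m>d/2$ and $0<\delta<1$, a fixed ball in $H^m(M)$ can be covered by $\exp(C\delta^{-d/m})$ sets of diameter at most $\delta$ in $L^\infty$.

\begin{proposition}\label{prop:endpoint}
Let $k>d/2$.
For every sufficiently large $\Lambda$ there is $\rho\in P^\infty(M)$ with
\[
	\rho\geq\tfrac12,\qquad\norm{\rho-1}_{H^k}\leq\Lambda,\qquad\dist_k(1,\rho)\geq c\,\Lambda^{d/(k+d)}.
\]
\end{proposition}

\begin{proof}
Let $L$ be an integer such that $\dist_k(1,\rho)<L$ for all $\rho$ with the first two properties.
It suffices to show that $L\geq c\Lambda^{d/(k+d)}$.
We do so by counting, for small $\delta$, such densities whose logarithms are at mutual $L^2$-distance at least $3\delta$.

Cut a path from $1$ to $\rho$ into $L$ pieces of length at most one.
Let $\psi_1,\dots,\psi_L$ be the inverses of their flows.
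Then
\[
	\log\rho=\sum_{i=1}^Lh_i\circ\Psi_i,\qquad h_i=\log\Jac(\psi_i),\qquad\Psi_i=\psi_{i+1}\circ\dots\circ\psi_L .
\]
By Lemma~\ref{lem:gronwall}, the functions $h_i$ lie in a fixed ball of $H^k$.
The maps $\psi_i$ are uniformly bi-Lipschitz, and their components lie in a fixed ball of $H^{k+1}$.

Suppose that a second density $\rho'$ has data with $\norm{h_i-h_i'}_{L^\infty}\leq\delta/L$ and $\norm{\psi_i-\psi_i'}_{L^\infty}\leq\delta'$.
Then $\norm{\Psi_i-\Psi_i'}_{L^\infty}\leq C_L\delta'$.
Recall that $\abs{h(x)-h(y)}\leq\abs{x-y}\,(G(x)+G(y))$ for a function $G$ with $\norm{G}_{L^2}\leq C\norm{h}_{H^1}$, see \cite{Ha}.
The Jacobians of $\Psi_i$ and $\Psi_i'$ are bounded below in terms of $L$, so $\norm{h_i\circ\Psi_i-h_i\circ\Psi_i'}_{L^2}\leq C_L\delta'$.
If $\delta'$ is a small multiple of $\delta$, depending on $L$, we get $\norm{\log\rho-\log\rho'}_{L^2}\leq2\delta$.
By the theorem of Birman and Solomyak, the cardinality $S$ of any $3\delta$-separated family therefore satisfies
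\begin{equation}\label{eq:entropy}
	\log S\leq CL\,(L/\delta)^{d/k}+C_L\,\delta^{-d/(k+1)} .
\end{equation}

For the converse, work in a chart where $\vol$ is Lebesgue measure.
For large $N$, take $m\geq cN^d$ disjointly supported copies $b_j$ of a fixed non-zero bump function of mean zero, rescaled to width $1/N$.
Consider
\[
	\rho=1+a\sum_{j=1}^m\pm b_j,\qquad a=c\Lambda N^{-k}.
\]
For small $c$ and large $N$, these densities have the first two properties in the statement.
There are $e^{cm}$ choices of signs, any two of which differ in at least $m/4$ places.
The logarithms of the corresponding densities are $3\delta$-separated in $L^2$, with $\delta=c'a$.
Hence $\log S\geq c(\Lambda/\delta)^{d/k}$.
Insert this in \eqref{eq:entropy}, multiply by $\delta^{d/k}$, and let $N\to\infty$.
We obtain $c\Lambda^{d/k}\leq CL^{1+d/k}$, as required.
\end{proof}

Theorem~\ref{thm:main} describes the distance from a fixed smooth density.
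For two densities that are both far from it, we obtain an upper bound but no matching lower bound.
We leave that problem open, as well as the value of the best constants in \eqref{eq:main}.

\end{document}
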